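\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theoi}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{aff*}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dnp}{\mathcal{D}_{n+p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\UV}{\mathcal{U}_V}
\newcommand{\UVF}{\mathcal{U}_{VF}}
\newcommand{\EV}{\mathcal{E}_V}
\newcommand{\EVF}{\mathcal{E}_{VF}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[An explicit shift for the saturated $V$-filtration]{An explicit shift for the saturated $V$-filtration and Bernstein-Sato polynomials of any number of functions}
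\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sabbah's construction of a Bernstein-Sato polynomial for $p$ analytic functions uses a shift $\kappa\in\N^p$ which compares the $V$-multifiltration of a $\D$-module with its saturation. R.~Bahloul computed such a shift from the analytic Gr\"obner fan when $p=2$. We do so for every $p$. One may take $\kappa_j=\bar\mu_j+\lfloor\bar\nu_j\log p\rfloor$, where $\bar\mu_j$ and $\bar\nu_j$ are the largest exponents of $t_j$ and $\partial_{t_j}$ in the leading monomials of finitely many standard bases. For every $p\ge2$ the coefficient $\log p$ is optimal, and the coefficient of $\bar\mu_j$ cannot be lowered below $1-1/p$.
\end{abstract}

\maketitle

\section*{Introduction and statement of the main results}

Let $n\ge1$, $p\ge2$, $v\in\N^p\smallsetminus\{0\}$ and $f_1,\dots,f_p\in\C\{x\}=\C\{x_1,\dots,x_n\}$. We write $\D_n$ and $\Dnp$ for the rings of differential operators over $\C\{x\}$ and over $\cO=\C\{x,t_1,\dots,t_p\}$. The Bernstein-Sato ideal $\mathcal B^v(f)$ consists of the $b\in\C[s_1,\dots,s_p]$ such that
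\[b(s)f^s\in\D_n[s]f^{s+v}.\]
C.~Sabbah \cite{Sa} proved that it is not zero (see also A.~Gyoja \cite{Gy}). We first recall the structure of his argument, since our results concern its last step.

Let $I$ be a non zero left ideal of $\Dnp$ and $M=\Dnp/I$. The \emph{weight} of a monomial $x^\alpha t^\mu\partial_x^\beta\partial_t^\nu$ is $(\mu,\nu)\in\N^{2p}$. We use the linear forms and cones
\[V_j=\nu_j-\mu_j,\quad F_j=\nu_j,\qquad \UV=\sum_j\R_{\ge0}V_j,\quad \UVF=\UV+\sum_j\R_{\ge0}F_j.\]
For $L\in\UVF$, $\ord^L(P)$ is the largest value of $L$ on the monomials of $P$. For $L=\sum l_jV_j$ and $w\in\R^p$ we put $L(w)=\sum l_jw_j$. Let $V^L_c(M)$ be the image in $M$ of the operators with $\ord^L\le c$. For $w\in\Z^p$, let $V_w(M)$ be the image of those with $\ord^{V_j}\le w_j$ for all $j$. The saturated filtration is
\[\Vb_w(M)=\bigcap_{L\in\UV}V^L_{L(w)}(M).\]
We call $\kappa\in\N^p$ \emph{admissible} if $\Vb_w(M)\subset V_{w+\kappa}(M)$ for all $w\in\Z^p$. Finally, $\EV$ and $\EVF$ denote the restrictions to $\UV$ and $\UVF$ of the analytic Gr\"obner fan of the homogenized ideal $h(I)$, defined by A.~Assi, F.J.~Castro-Jim\'enez and M.~Granger \cite{ACG}.

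Take for $I$ the annihilator of $f^s$, with $s_j=-\partial_{t_j}t_j$.
\begin{description}
\item[Step 1] For each integral $L\in\UV\smallsetminus\{0\}$, there is a polynomial $b_L\neq0$ such that $b_L(L(s)-i)V^L_i(M)\subset V^L_{i-1}(M)$ for all $i\in\Z$ (\cite{Sa}, \cite{Gy}).
\item[Step 2] Finitely many forms $L$ suffice to define $\Vb(M)$. R.~Bahloul \cite[th.~1]{Ba1} showed that one can take the set $\mathcal L(\EV)$ of primitive generators of the rays of $\EV$. Sabbah's original approach was completed by Castro-Jim\'enez and Granger \cite{CG}.
\item[Step 3] An admissible $\kappa$ exists.
\end{description}
The polynomial
\begin{equation}\label{eq:b}
b(s)=\prod_{L\in\mathcal L(\EV)}\ \prod_{0\le i<L(v+\kappa)}b_L(L(s)+i)
\end{equation}
then sends $f^s$ into $\Vb_{-v-\kappa}(M)\subset V_{-v}(M)$, so it lies in $\mathcal B^v(f)$.

In \cite{Sa}, step 3 follows from a coherence theorem, which gives no value for $\kappa$. For $p=2$, Bahloul \cite[th.~2]{Ba1} proved that $(\kappa^1,0)$ is admissible, where $\kappa^1$ is the largest difference between $\ord^{V_1}(Q)$ and the $V_1$-order of the leading monomial of $Q$, for $Q$ in the standard bases of the maximal cones of $\EV$. He left the case $p\ge3$ open and raised it again in \cite{Ba2}. Later work has described the slopes and the zero locus of the Bernstein-Sato ideal (\cite{Ma}, \cite{BVWZ}) and has established a canonical multivariate $V$-filtration for holonomic modules \cite{DY}. To our knowledge, no explicit admissible shift has been given for $p\ge3$.

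In the following statements $I$ is arbitrary. Let $\bar\mu_j$ and $\bar\nu_j$ be the largest exponents of $t_j$ and $\partial_{t_j}$ in the \emph{leading monomials} of the standard bases associated with the maximal cones of $\EVF$. Logarithms are natural.

\begin{theoi}\label{th1}
If $k\in\N^p$ satisfies
\begin{equation}\label{eq:kraft}
\sum_{j\,:\,\bar\nu_j\ge2}\Big(1-\frac1{\bar\nu_j}\Big)^{k_j+1}<1,
\end{equation}
then $\bar\mu+k$ is admissible. In particular, for any $q_1,\dots,q_p>0$ with sum $1$, the shift
\[\kappa_j=\bar\mu_j+\lfloor\bar\nu_j\log(1/q_j)\rfloor\]
is admissible. Thus one may take $\kappa_j=\bar\mu_j+\lfloor\bar\nu_j\log p\rfloor$.
\end{theoi}

This bound depends neither on $n$ nor on the orders of the operators. One can also use only the smaller fan $\EV$, as in \cite{Ba1}. Let $\bar\mu'_j$ be defined like $\bar\mu_j$ from the maximal cones of $\EV$, and let $d$ be the largest degree of an element of their standard bases.

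\begin{theoi}\label{th2}
The shift $\kappa_j=\bar\mu'_j+(p-1)d$ is admissible.
\end{theoi}

\begin{cor*}
For every $p$, formula \eqref{eq:b}, with $\kappa$ given by theorem \ref{th1} or \ref{th2}, defines a non zero element of $\mathcal B^v(f)$.
\end{cor*}

The last theorem shows how close theorem \ref{th1} is to the best possible, and that the formula of \cite{Ba1} has no direct analogue for three variables.

\begin{theoi}\label{th3}\
\begin{itemize}
\item[(a)] Let $A,B\in\N^p$ with all $A_j+B_j>0$, let $q_1,\dots,q_p>0$ have sum $1$, and let $\varepsilon>0$. For some $n$ and infinitely many $\lambda\in\N$, there is an ideal of $\Dnp$ with $\bar\mu\le\lambda A$ and $\bar\nu\le\lambda B$ such that every admissible $\kappa$ satisfies, for some $j$,
\[\kappa_j\ge\lambda\big((1-q_j)A_j+B_j\log(1/q_j)-\varepsilon\big).\]
\item[(b)] Let $p=3$ and $N\ge1$. There is an ideal for which every admissible $\kappa$ has $\max_j\kappa_j\ge N$, although each $V_j$ varies by at most $1$ on the monomials of each element of the standard bases of the maximal cones of $\EV$.
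\end{itemize}
\end{theoi}

By (a), if $\kappa_j=\lceil c_1\bar\mu_j+c_2\bar\nu_j+c_3\rceil$ is always admissible, with $c_i\ge0$ depending only on $p$, then $c_2\ge\log p$ and $c_1\ge1-1/p$. When $\bar\mu=0$, theorem \ref{th1} is asymptotically exact for every choice of $q$. In general a gap $q_j\bar\mu_j$ remains between the two bounds. The ideals of theorem \ref{th3} are not annihilators of elements $f^s$, and we do not claim optimality within that class.

Section 1 reduces admissibility to the vanishing of a map in sheaf cohomology on a simplex of linear forms. This is modelled on Demazure's description of cohomology on toric varieties \cite{De}. Sections 2, 3 and 4 contain the proofs of the three theorems.

\section{Recalls and preparatory results}

We write $\one_j$ for the $j$-th unit vector of $\Z^p$ and $\one=\sum\one_j$. Let $\Sigma\subset\UVF$ be the simplex whose vertices are the $V_j$ and the $F_j$, and let $\Delta$ be its face spanned by the $V_j$. The facts on sheaves that we use (proper base change, homotopy invariance, Mayer-Vietoris sequences, cohomological dimension) are in \cite[ch.~II, III]{KS}.

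\subsection{Standard bases and the Gr\"obner fan}

Let $R=\Dnp\langle z\rangle$, where $z$ is central and $[\partial,a]=\partial(a)z$ for $a\in\cO$ and $\partial$ one of the $\partial_{x_i},\partial_{t_j}$. The monomial $x^\alpha t^\mu\partial_x^\beta\partial_t^\nu z^i$ has \emph{exponent} $\gamma=(\alpha,\mu,\beta,\nu,i)$, weight $(\mu,\nu)$ and \emph{degree} $|\beta|+|\nu|+i$. Functions of the weight are also viewed as functions of $\gamma$. The homogeneous part $R_e$ of degree $e$ is a finite $\cO$-module. Let $J=h(I)$ be the left ideal generated by the homogenizations $h(P)$ of the $P\in I$. By Dickson's lemma, $L\mapsto\ord^L(P)$ is a maximum of finitely many linear functions on $\UVF$, hence is continuous.

The order $<^h_L$ compares exponents by degree, then by $L$, then by $|\beta|+|\nu|$, and last by the reverse of a fixed monomial well order on $(\alpha,\mu,\beta,\nu)$. We take this well order to refine the total degree. The leading exponent of a product is the sum of the leading exponents. We need two results of \cite{ACG}, both recalled in \cite[\S1]{Ba1}.
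\begin{itemize}
\item \emph{Division.} Let finitely many $Q_i\in R$ have leading exponents $\gamma_i$. Each $P\in R$ can be written uniquely as $\sum U_iQ_i+U$, where no exponent of $U$ is componentwise above a $\gamma_i$, and for each exponent $\gamma$ of $U_i$, $\gamma+\gamma_i$ is above no $\gamma_{i'}$ with $i'<i$. Moreover $\ord^L(U_iQ_i)\le\ord^L(P)$.
\item \emph{Finiteness.} $\EV$ and $\EVF$ are finite partitions into convex rational polyhedral cones. For $L$ in a cone $\sigma$, the minimal reduced standard basis $(Q_i)$ of $J$ for $<^h_L$ and its leading exponents $\gamma_i$ do not depend on $L$. The $Q_i$ are homogeneous.
\end{itemize}
A cone is \emph{maximal} if it has full dimension. The closures of the maximal cones cover $\UV$, resp.\ $\UVF$.

As observed in \cite{Ba1}, the division by the basis of $\sigma$ is the same for all $L\in\sigma$. By continuity, each $P\in J$ can thus be written $P=\sum U_iQ_i$ with
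\begin{equation}\label{eq:div}
\ord^L(Q_i)=L(\gamma_i),\quad \ord^L(U_i)+L(\gamma_i)\le\ord^L(P)\quad\text{for all }L\in\bar\sigma.
\end{equation}
If $P$ is homogeneous, so are the $U_i$.

\subsection{A Koszul complex}

Let $X$ be the set of the operators $t_j,\partial_{t_j},\partial_{x_i}$. We identify a subset $\omega\subset X$ with the sum of the exponents of its elements. Let $\cA$ be the space of affine functions $\ell=L-c$ with $L\in\UVF$ and $c\in\R$. A finite non empty set $S\subset\cA$ \emph{selects} $\gamma$ if $\ell(\gamma)<0$ for all $\ell\in S$. Let $J(S,\omega)$ be the $\cO[z]$-module of those $P\in J$ such that $S$ selects $\gamma+\omega$ for every exponent $\gamma$ of $P$. Put
\[K(S)^{-i}=\bigoplus_{\#\omega=i}\big(J(S,\omega)/zJ(S,\omega)\big)\,\omega,\]
with the Koszul differential $P\omega\mapsto\sum_{g\in\omega}\pm\, gP\,(\omega\smallsetminus g)$. Every $L\in\UVF$ is non negative on the derivations and on the $t_j\partial_{t_j}$. Hence the commutators vanish in these quotients, and $K(S)$ is a complex of $\cO$-modules. It is graded by $\deg P+\deg\omega$, and each part $K(S)_e$ is finite over $\cO$.

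An \emph{$i$-corner} of a cone $\sigma$ is the componentwise maximum of $i+1$ of the leading exponents of its basis.

\begin{lem}\label{lem:kos}
Let $\sigma$ be a maximal cone of $\EV$ or of $\EVF$, and let $S\subset S'$ consist of functions with linear parts in $\bar\sigma$.
\begin{itemize}
\item[(a)] If $S$ selects no $i$-corner of degree $e$, then $H^{-i}(K(S)_e)=0$.
\item[(b)] If $S$ and $S'$ select the same corners, then $K(S')\to K(S)$ is a quasi-isomorphism.
\end{itemize}
\end{lem}

\begin{proof}
Fix $L^\circ$ in the relative interior of $\sigma$. It is negative on each $t_j$. We take leading exponents for $<^h_{L^\circ}$. Let $\mathfrak n$ be the monomial ideal generated by the $\gamma_i$ in the commutative ring $\C[x,X,z]$. By \eqref{eq:div}, applied to monomial multiples of the $Q_i$, the leading exponents of the elements of $J(S,\omega)$ are exactly the exponents $\gamma$ of $\mathfrak n$ such that $S$ selects $\gamma+\omega$. Multiplication by $z$ translates leading exponents and does not change weights.

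Filter $K(S)_e$ by $\exp(P)+\omega$. The graded piece of index $\gamma$ is zero if $S$ does not select $\gamma$. Otherwise it is the part of multidegree $\gamma$ of the Koszul complex of $X$ on $\mathfrak n/z\mathfrak n$, whose $H^{-i}$ is $\mathrm{Tor}_i^{\C[x,X,z]}(\mathfrak n,\C[x])_\gamma$. The Taylor resolution of $\mathfrak n$ \cite[ex.~17.11]{Ei} has its $i$-th generators at the $i$-corners. So this group vanishes unless $\gamma$ agrees with an $i$-corner outside the $x$-exponents. Let $C$ be $K(S)_e$ in case (a), and the mapping cone of $K(S')_e\to K(S)_e$ in case (b). We have shown that $H^{-i}$ vanishes on all graded pieces of $C$, for the given $i$ in (a) and for all $i$ in (b).

To return to $C$ we use the following fact, where $\mathfrak m$ is the maximal ideal of $\cO$. Suppose that $C=C_0\supset C_1\supset\cdots$ are bounded complexes of finite $\cO$-modules, that each $\mathfrak m^NC$ contains some $C_a$, and that $H^{-i}(C_a/C_{a+1})=0$ for all $a$. Then a cocycle of degree $-i$ is a coboundary modulo every $\mathfrak m^NC$, so $H^{-i}(C)=0$ by Krull's intersection theorem.

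Consider the coarser filtration given by the pair $(L^\circ,|\beta|+|\nu|)$. Its indices form a decreasing sequence along which $|\mu|\to\infty$. Within one of its graded pieces, the indices $\gamma$ form a decreasing sequence along which $|\alpha|\to\infty$. In both cases the Artin-Rees lemma gives the condition on $\mathfrak m^N$. We apply the fact to each coarse graded piece, and then to $C$.
\end{proof}

The condition $P\in J(\{\ell\},\omega)$ is open in $\ell$. Hence these modules are the stalks of a subsheaf of the constant sheaf $J$ on $\cA$, and the $K(\{\ell\})_e$ are the stalks of a complex of sheaves $\cK_e$, placed in degrees $\le0$. Put
\[W=\{(\mu,\nu)\in\N^{2p};\ \mu\le\bar\mu,\ \nu\le\bar\nu\}.\]
All corners of maximal cones of $\EVF$ have their weights in $W$. The next lemma is an elementary case of the non characteristic deformations of \cite{KS}.

\begin{lem}\label{lem:hom}
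Let $\phi_0,\phi_1:\Sigma\to\cA$ be continuous, and suppose that $\phi_0(L)(y)<0$ implies $\phi_1(L)(y)<0$ for all $L\in\Sigma$ and $y\in W$. Put $\phi(L,u)=(1-u)\phi_0(L)+u\phi_1(L)$. Then restriction to $u=0$ is an isomorphism
\[\HH^*(\Sigma\times[0,1],\phi^{-1}\cK_e)\simeq\HH^*(\Sigma,\phi_0^{-1}\cK_e).\]
\end{lem}

\begin{proof}
By proper base change it suffices to treat a single segment $(\ell_u)_{0\le u\le1}$. Since $\ell_u(y)$ is affine in $u$, the hypothesis passes to subsegments. By Mayer-Vietoris we may therefore assume that the linear parts stay in the closure of one maximal cone of $\EVF$.

Let $\cF$ be the sheaf on $[0,1]$ with stalks $J(\{\ell_u\},\omega)$, in a fixed degree. Write $P\in\cF_u$ as in \eqref{eq:div}. For each exponent $\gamma$ of $U_i$, the function $\ell_u$ is negative at $\gamma+\gamma_i+\omega$, hence so is $\ell_0$ or $\ell_1$. Splitting each $U_i$ into two subseries accordingly, we write $P$ as the sum of a section on $[0,u]$ and a section on $[u,1]$. A class in $H^1([0,1],\cF)$ vanishes on the intervals of some subdivision, so Mayer-Vietoris now shows that it is zero.

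Thus $\cF$ has no higher cohomology. The same holds for $\cF/z\cF$, since $z$ is injective. So the hypercohomology of $\cK_e$ on the segment is computed by its global sections, which form the complex $K(\{\ell_0,\ell_1\})_e$. This is quasi-isomorphic to $K(\{\ell_0\})_e$ by lemma \ref{lem:kos}(b).
\end{proof}

\subsection{A criterion for admissibility}

Fix $\kappa\in\N^p$ and $0<\varepsilon<1$. Given $w\in\Z^p$, $e\ge0$ and $N\ge1$, put $w^-=w+\varepsilon\one$ and $w^+=w+\kappa+\one$. Let $\cR^\pm$ be the sheaf on $\Delta$ with stalks $\{P\in R_e;\ \ord^L(P)<L(w^\pm)\}$, and let $\cJ^\pm=\cR^\pm\cap J$. A bar denotes the image modulo $\sum_jt_j^NR_e$.

\begin{lem}\label{lem:crit}
If the natural map $H^1(\Delta,\cJ^-)\to H^1(\Delta,\overline{\cJ^+})$ is zero for all $w,e,N$, then $\kappa$ is admissible.
\end{lem}

\begin{proof}
Let $m\in\Vb_w(M)$. By compactness, $m$ has finitely many representatives $P_i$ such that the open sets $\{L;\ \ord^L(P_i)<L(w^-)\}$ cover $\Delta$. Multiply the $h(P_i)$ by powers of $z$ to obtain elements $H_i$ of a common degree $e$. Their differences lie in $J$, so they define a section of $\cR^-/\cJ^-$.

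By hypothesis, the image of this section in $\overline{\cR^+}/\overline{\cJ^+}$ lifts to a global section of $\overline{\cR^+}$. As $\Delta$ is connected, the lift is the class of a single $H\in R_e$, which we choose with all exponents $\mu_j<N$. The stalks at the vertices of $\Delta$ show that $H$ belongs to the $\cO$-module $E\subset R_e$ defined by $\ord^{V_j}\le w_j+\kappa_j$ for all $j$. Hence $H_1\in E+J_e+\sum t_j^NR_e$ for every $N$, and $H_1\in E+J_e$ by Krull's theorem. Setting $z=1$ gives $m\in V_{w+\kappa}(M)$.
\end{proof}

We now factor this map through a Koszul complex. Take commuting indeterminates $\tau_j$ of degree $0$ and $\xi_j,\eta_i$ of degree $1$. On the space $\big(\C[\tau,\xi,\eta]/(\tau_1^N,\dots,\tau_p^N)\big)\otimes J$, the operators
\[t_j-\tau_j-z\frac{\partial}{\partial\xi_j},\qquad\partial_{t_j}-\xi_j,\qquad\partial_{x_i}-\eta_i\]
commute with each other. They are indexed by $X$. Let $T$ be the part of total degree $e$ of their Koszul complex, placed in cohomological degrees $\le0$. It is spanned by elements $\tau^\mu\xi^\nu\eta^\beta P\,\omega$. Let $\iota:J_e\to T^0$ be the inclusion, and define
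\[\pi:T^0\to\overline{J_e},\qquad\tau^\mu\xi^\nu\eta^\beta P\mapsto\overline{t^\mu\partial_t^\nu\partial_x^\beta P}.\]
The relation $\partial_t^\nu t_j=t_j\partial_t^\nu+\nu_jz\partial_t^{\nu-\one_j}$ shows that $\pi$ kills coboundaries. So $\iota$ and $\pi$ are morphisms of complexes, and $\pi\iota$ is the projection.

We use the $V_j$ and $F_j$ as coordinates on $\R^{2p}$. A \emph{compatible family} is a family $(Z(r))_{r\in\Z^p}$ of non empty convex polyhedra in $\R^{2p}$ such that the $F_j$ are bounded above on $Z(r)$, $V_j\le r_j+\kappa_j+1$ on $Z(r)$, and
\begin{equation}\label{eq:comp}
Z(r)-\mathrm{wt}(\partial_{t_j})\subset Z(r-\one_j),\qquad Z(r)-\mathrm{wt}(t_j)\subset Z(r+\one_j).
\end{equation}
Here $\mathrm{wt}$ is the weight. The first translation lowers $V_j$ and $F_j$ by $1$. The second raises $V_j$ by $1$ and fixes $F_j$.

The function $c_r(L)=\max_{Z(r)}L$ is continuous and convex on $\Sigma$. Let $\cT_Z$ be the subsheaf of the constant sheaf $T$ on $\Sigma$ whose stalk at $L$ is spanned by the $\tau^\mu\xi^\nu\eta^\beta P\,\omega$ with
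\[\ord^L(P)+L(\omega)<c_{w-\nu+\mu}(L).\]
It is a subcomplex by \eqref{eq:comp}. The bound on the $V_j$ shows that $\pi$ maps $\cT_Z|_\Delta$ to $\overline{\cJ^+}$.

Filter $T$ by giving $\tau^\mu\xi^\nu\eta^\beta z^iJ\,\omega$ the level $|\mu|+|\nu|+|\beta|+2i$. This filtration is finite. Every term of the differential raises the level, except the action of $X$ on $J$. Therefore
\begin{equation}\label{eq:gr}
\mathrm{gr}\,\cT_Z=\bigoplus_{\mu,\nu,\beta,i}\varphi_r^{-1}\cK_{e'},
\end{equation}
where $r=w-\nu+\mu$, $e'=e-|\nu|-|\beta|-i$ and $\varphi_r(L)=L-c_r(L)$.

Our first compatible family, for $\kappa$ arbitrary, is
\[Z^0(r)=\{V_j\le r_j+\varepsilon,\ F_j\le r_j+\bar\mu_j+\varepsilon\ \text{ for all }j\}.\]
Write $\cT=\cT_{Z^0}$. Then $\iota$ maps $\cJ^-$ to $\cT|_\Delta$. By lemma \ref{lem:crit}, $\kappa$ is admissible as soon as, for all $w,e,N$,
\begin{equation}\label{eq:goal}
\pi:\HH^1(\Delta,\cT)\to H^1(\Delta,\overline{\cJ^+})\quad\text{is zero.}
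\end{equation}

\section{Proof of theorem \ref{th1}}

We say that a compatible family $Z$ is \emph{flat on $W$} if for each $r$ there is $\ell^*=L^*-c^*$, with $L^*\in\Sigma$, such that $\ell^*\le0$ on $Z(r)$ and every point of $W$ where $\ell^*<0$ is interior to $Z(r)$. In other words, $Z(r)$ looks like a half-space on $W$. The theorem rests on three lemmas.

\begin{lem}\label{lem:ext}
The restriction $\HH^*(\Sigma,\cT)\to\HH^*(\Delta,\cT)$ is bijective.
\end{lem}

\begin{lem}\label{lem:van}
If $Z$ is flat on $W$, then $\HH^i(\Sigma,\cT_Z)=0$ for $i>0$.
\end{lem}

\begin{lem}\label{lem:fam}
Let $k$ satisfy \eqref{eq:kraft} and $\kappa=\bar\mu+k$. For $\varepsilon$ small, there is a compatible family $Z$, flat on $W$, with $Z^0(r)\subset Z(r)$ for all $r$.
\end{lem}

\begin{proof}[Proof of theorem \ref{th1}]
Take $Z$ from lemma \ref{lem:fam}, so that $\cT\subset\cT_Z$. A class in $\HH^1(\Delta,\cT)$ extends to $\Sigma$ by lemma \ref{lem:ext}. Its image in $\HH^1(\Delta,\cT_Z)$ is then zero by lemma \ref{lem:van}. Since $\pi$ factors through $\cT_Z|_\Delta$, we obtain \eqref{eq:goal}.

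For $k_j=\lfloor\bar\nu_j\log(1/q_j)\rfloor$ and $\bar\nu_j\ge2$, we have $(1-1/\bar\nu_j)^{k_j+1}<\exp(-(k_j+1)/\bar\nu_j)<q_j$. So \eqref{eq:kraft} holds for this $k$.
\end{proof}

\subsection{The two cohomological lemmas}

By \eqref{eq:gr}, it suffices to prove both statements for a complex $\cF=\varphi_r^{-1}\cK_{e'}$.

\begin{proof}[Proof of lemma \ref{lem:ext}]
Let $\varpi:\Sigma\to\Delta$ be the affine retraction sending $F_j$ to $V_j$, and put $G(L,u)=(1-u)\varpi(L)+uL$. For the family $Z^0$ the map $\varphi_r$ is affine. If $L=\sum(l_jV_j+l'_jF_j)$, then
\[\varphi_r(\varpi L)-\varphi_r(L)=\sum_jl'_j(\bar\mu_j-\mu_j),\]
which is non negative on $W$. So lemma \ref{lem:hom} applies to $\phi=\varphi_r\circ G$, and restriction to $u=0$ is bijective on $\HH^*(\Sigma\times[0,1],G^{-1}\cF)$.

Let $\zeta\in\HH^*(\Sigma,\cF)$ vanish on $\Delta$. Then $G^*\zeta$ vanishes at $u=0$, so it is zero. Its restriction to $u=1$ is $\zeta$, which proves injectivity.

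Given $\zeta'\in\HH^*(\Delta,\cF)$, extend $\varpi^*\zeta'$ from $u=0$ to $\Sigma\times[0,1]$, and let $\zeta$ be the restriction of this extension to $u=1$. On $\Delta\times[0,1]$ the map $G$ is the projection, so $\zeta|_\Delta=\zeta'$ by homotopy invariance.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:van}]
Every function $\varphi_r(L)$ is negative on the interior of $Z(r)$. So lemma \ref{lem:hom} applies to the constant map $\phi_0=\ell^*$ and to $\phi_1=\varphi_r$. Put $G(L,u)=(1-u)L^*+uL$. Since $c_r$ is convex and $c_r(L^*)\le c^*$, we have
\[c_r(G(L,u))\le(1-u)c^*+u\,c_r(L).\]
This gives a morphism $G^{-1}\cF\to\phi^{-1}\cK_{e'}$ which is the identity at $u=1$.

Let $\zeta\in\HH^i(\Sigma,\cF)$ with $i>0$, and let $\tilde\zeta$ be the image of $G^*\zeta$ under this morphism. At $u=0$ the map $G$ is constant, and $H^i(\cF_{L^*})=0$ because $\cF$ lies in degrees $\le0$. Hence $\tilde\zeta$ vanishes at $u=0$, and $\tilde\zeta=0$ by lemma \ref{lem:hom}. Restricting to $u=1$ gives $\zeta=0$.
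\end{proof}

\subsection{Construction of the polyhedra}

\begin{proof}[Proof of lemma \ref{lem:fam}]
Put $\theta_j=1-1/\bar\nu_j$ if $\bar\nu_j\ge2$. Choose the other $\theta_j>0$ and $\varepsilon>0$ so small that
\begin{equation}\label{eq:eps}
\sum_j(\theta_j^{k_j+1}+\varepsilon)\le1.
\end{equation}
Let $\psi_j:\R\to\R$ be zero on $\R_{\le0}$, affine between consecutive integers, and such that
\[\psi_j(1)=1,\qquad\frac{\psi_j(i-1)}{\psi_j(i)}=\min\Big(1-\frac1i,\ \theta_j\Big)\quad\text{for integers }i\ge1.\]
The increment $\psi_j(i)-\psi_j(i-1)$ is the larger of $\psi_j(i)/i$ and $(1-\theta_j)\psi_j(i)$, and both are non decreasing in $i$. So $\psi_j$ is convex. It is strictly increasing on $\R_{\ge0}$. We have $\psi_j(y)\ge y$, with equality on $[0,\bar\nu_j]$. Since the ratios above are non decreasing in $i$, for every integer $\rho\ge2$ we have
\begin{equation}\label{eq:psi}
\frac{\psi_j(y-1)}{\psi_j(\rho-1)}\le\frac{\psi_j(y)}{\psi_j(\rho)}\quad\text{for }y\le\rho,
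\end{equation}
first for integers $y$, then for real $y$ by interpolation.

For $r\in\Z^p$, put $\rho=r+\kappa+\one$ and
\[Z(r)=\Big\{V_j\le\rho_j,\ F_j\le\rho_j\ \text{ for all }j,\quad\sum_{j\,:\,\rho_j\ge1}\frac{\psi_j(F_j)}{\psi_j(\rho_j)}\le1\Big\}.\]
This is a convex polyhedron.

\emph{It contains $Z^0(r)$.} On $Z^0(r)$ we have $V_j\le\rho_j$ and $F_j\le\rho_j-k_j-1+\varepsilon$. Hence
\[\psi_j(F_j)\le\psi_j(\rho_j-k_j-1)+\varepsilon\psi_j(\rho_j)\le(\theta_j^{k_j+1}+\varepsilon)\psi_j(\rho_j),\]
and we apply \eqref{eq:eps}.

\emph{The family is compatible.} Both translations in \eqref{eq:comp} respect the bounds on $V_j$ and $F_j$, so only the $j$-th term of the sum has to be examined. In the first, $F_j$ and $\rho_j$ decrease by $1$. The term does not increase if $\rho_j\ge2$, by \eqref{eq:psi}, and it is absent afterwards if $\rho_j\le1$. In the second, $F_j$ is fixed and $\rho_j$ increases by $1$. The term does not increase if $\rho_j\ge1$. If $\rho_j=0$ a new term appears, but it is zero because $F_j\le0$.

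\emph{It is flat on $W$.} If some $\rho_j\le0$, take $\ell^*=F_j-\rho_j$, which is nowhere negative on $W$. Otherwise take for $\ell^*$ the positive multiple of $\sum_jF_j/\psi_j(\rho_j)-1$ whose linear part is in $\Sigma$. It is $\le0$ on $Z(r)$ because $F_j\le\psi_j(F_j)$. On $W$ we have $\psi_j(F_j)=F_j\ge0$ and $V_j\le F_j$. So at a point of $W$ where $\ell^*<0$, all the inequalities defining $Z(r)$ are strict.
\end{proof}

\section{Proof of theorem \ref{th2}}

Here $\kappa=\bar\mu'+(p-1)d\,\one$, and all sheaves are restricted to $\Delta$. We prove \eqref{eq:goal}. As before, $e'=e-|\nu|-|\beta|-i$. Let $\cS$ be the subsheaf of the constant sheaf $T$ whose stalk at $L$ is spanned by all the $\tau^\mu\xi^\nu\eta^\beta z^iP\,\omega$ in $T$, with $P\in J$, such that
\begin{equation}\label{eq:S}
e'\le(p-1)d\quad\text{and}\quad L(\nu-\mu)+e'<L(w^+).
\end{equation}
The coefficients of $L$ lie in $[0,1]$, so these conditions are preserved by $\tau_j$, $\xi_j$, $\eta_i$, $z$ and $z\,\partial/\partial\xi_j$. Thus $\cS$ is a subcomplex. Since $\ord^L(P)\le\deg P$, the map $\pi$ sends $\cS$ to $\overline{\cJ^+}$.

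\begin{aff*}
$\HH^1(\Delta,\cS)=0$ and $\HH^1(\Delta,\cT/(\cT\cap\cS))=0$.
\end{aff*}

By the second equality, every class in $\HH^1(\Delta,\cT)$ comes from $\cT\cap\cS$. By the first, its image under $\pi$ is zero. So the claim implies the theorem.

\begin{proof}[Proof of the claim]
Each term of $\cS$ has a finite filtration whose quotients are constant sheaves on sets $\Omega\subset\Delta$ cut out by an open half-space, extended by zero. Such a sheaf has the cohomology of the pair $(\Delta,\Delta\smallsetminus\Omega)$. This vanishes in positive degrees, since $\Delta\smallsetminus\Omega$ is convex or empty. As $\cS$ lies in degrees $\le0$, the first equality follows.

By \eqref{eq:gr}, the stalk of $\cT/(\cT\cap\cS)$ at $L$ has a finite filtration with quotients $K(\{L-c\})_{e'}$, where $c=L(w-\nu+\mu)+\varepsilon$ and \eqref{eq:S} fails. Choose a maximal cone of $\EV$ whose closure contains $L$. Its $a$-corners $\gamma$ have degree at most $(a+1)d$ and satisfy $L(\gamma)\ge-L(\bar\mu')$.

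If $e'>(p-1)d$, no $a$-corner with $a\le p-2$ has degree $e'$. If $e'\le(p-1)d$, the failure of \eqref{eq:S} gives $c<-L(\bar\mu')$, so no corner is selected. By lemma \ref{lem:kos}(a), the cohomology sheaves of $\cT/(\cT\cap\cS)$ lie in degrees $\le1-p$. Since $\dim\Delta=p-1$, the second equality follows.
\end{proof}

\section{Proof of theorem \ref{th3}}

For (a), we construct a finite tree of weights and then turn it into an ideal. The tree is a discrete version of the martingales built from a running maximum by J.~Az\'ema and M.~Yor \cite{AY}.

\subsection{A tree of weights}

Choose positive integers $g^0_1,\dots,g^0_p$ with large sum $N$, and with $g^0/N$ close to $q$, so that for all $j$
\[\Gamma_j:=A_j\Big(1-\frac{g^0_j}N\Big)+B_j\sum_{g^0_j<i\le N}\frac1i\ \ge\ (1-q_j)A_j+B_j\log\frac1{q_j}-\varepsilon.\]

Each node of the tree has a label $(g,c)\in\N^p\times\N^p$ with $|g|=N$ and $g+\one\le c\le(N+1)\one$. The root $o$ has label $(g^0,g^0+\one)$. A node $u$ is a leaf if $g=N\one_j$ for some $j$. Otherwise choose $i\ne j$ with $g_i,g_j>0$. The line $g+\R(\one_i-\one_j)$ meets the box $[0,c_1]\times\dots\times[0,c_p]$ in a segment with integral ends $g^\pm\ne g$. The two children $u^\pm$ of $u$ have labels $(g^\pm,\max(c,g^\pm+\one))$. Along each edge, either $c$ increases or a coordinate of $g$ becomes zero and stays zero. So the tree is finite.

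Let $\lambda$ be a positive multiple of $(N+1)!$. For $g\le c$, define the weight $y(g,c)=(\mu,\nu)\in\N^{2p}$ by
\[\mu_j=\lambda A_j(1-g_j/N),\qquad\nu_j=\lambda B_j\,g_j/c_j.\]
It is at most $(\lambda A,\lambda B)$. For a node $u$ with label $(g,c)$, put $\hat y_u=y(g,c)$ and $y_{u^\pm}=y(g^\pm,c)$. The map $g\mapsto y(g,c)$ is affine and injective, so
\begin{equation}\label{eq:between}
\hat y_u\text{ lies strictly between }y_{u^+}\text{ and }y_{u^-}.
\end{equation}
For $u\ne o$ we have $y_u=\hat y_u+(0,a_u)$ with $a_u\in\N^p$. The $j$-th entry of $a_u$ is $\lambda B_j/i$ if $c_j$ has just increased from $i-1$ to $i$, and is zero otherwise. Put $a_o=0$, let $b_u$ be the sum of the $a_{u'}$ over the strict ancestors $u'$ of $u$, and let $Y_u=y_u+(0,b_u)$.

On the path to a leaf $u$ with $g=N\one_j$, the entry $c_j$ goes from $g_j^0+1$ to $N+1$ by unit steps. Hence
\[F_j(Y_u)-F_j(\hat y_o)=\lambda B_j\Big(\frac N{N+1}-\frac{g_j^0}{g_j^0+1}+\sum_{i=g_j^0+2}^{N+1}\frac1i\Big)=\lambda B_j\sum_{g^0_j<i\le N}\frac1i.\]
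Adding the contribution of $\mu_j$, which is zero at this leaf, we get
\begin{equation}\label{eq:gain}
V_j(Y_u)-V_j(\hat y_o)=\lambda\Gamma_j.
\end{equation}

\subsection{End of the proof of (a)}

Take a variable $x_0$ and a variable $x_u$ for each node $u\ne o$. For $y=(\mu,\nu)$ write $[y]=\partial_t^\nu t^\mu$. Fix a large integer $e$ and put $E_u=\partial_{x_u}\partial_{x_0}^{\,e-\sum_jF_j(Y_u)}$. Define elements of $R$ by
\[P_u=[y_u]E_u+\partial_t^{a_u}P_{u^+}\quad(u\ne o),\qquad G_u=P_{u^+}-P_{u^-}\quad(u\text{ not a leaf}),\]
where the second term of $P_u$ is omitted if $u$ is a leaf. Then $P_u$ is homogeneous of degree $e+1-|b_u|$, so $G_u$ is homogeneous. Let $\mathfrak q$ be the left ideal generated by the products $\partial_{x_u}\partial_{x_{u'}}$, squares included. Put $J'=\mathfrak q+\sum RG_u$ and $I=J'|_{z=1}$. Since $\partial_{x_{u'}}G_u\in\mathfrak q$, every element of $J'$ has the form
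\begin{equation}\label{eq:form}
P'+\sum U_uG_u,\quad\text{with }P'\in\mathfrak q\text{ and the }U_u\text{ free of all }\partial_{x_{u'}}.
\end{equation}

\emph{Leading monomials.} Let $L\in\UVF$ be injective on $\Z^{2p}$. Such forms are dense. By \eqref{eq:between}, a node $u$ which is not a leaf has one child $u^L$ with $L(y_{u^L})<L(\hat y_u)$. Define $P^L_u$ like $P_u$, with $u^L$ in place of $u^+$, and put $G_u^L=P^L_{u^+}-P^L_{u^-}$.

By induction from the leaves, $P_u^L$ has the same leading monomial as $[y_u]E_u$, and $P^L_u-P_u$ is a $\C[\partial_t]$-combination of the $G_{u'}$ for $u'$ equal to $u$ or a descendant of $u$. So $(G^L_u)$ is obtained from $(G_u)$ by a unitriangular matrix, and \eqref{eq:form} also holds with the $G_u^L$.

The leading monomial of $G^L_u$ is that of $[y_{u'}]E_{u'}$, where $u'$ is the child of $u$ other than $u^L$. These children are distinct for distinct $u$. Hence the leading monomials of $P'$ and of the $U_uG_u^L$ cannot cancel, and the $G_u^L$ together with the generators of $\mathfrak q$ form a standard basis of $J'$. Their leading monomials do not involve $z$. By the division theorem, $z$ is therefore injective on $R/J'$, and so $J'=h(I)$. It follows that $\bar\mu\le\lambda A$ and $\bar\nu\le\lambda B$.

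\emph{The element $m$.} Let $m\in M$ be the class of $P_{o^+}$ and put $w_j=V_j(\hat y_o)$. For $L$ as above, $m$ is also represented by $P^L_{o^L}$, whose $L$-order is less than $L(\hat y_o)$. Only finitely many operators arise in this way. By continuity, for every $L\in\UVF$ one of them has $L$-order at most $L(\hat y_o)$. Thus $m\in\Vb_w(M)$.

\emph{Its representatives.} Set $z=1$, and let $P=P_{o^+}+P'+\sum U_uG_u$ be any representative of $m$, written as in \eqref{eq:form}. Write $V=(V_1,\dots,V_p)$. The only leaf term of $P_{o^+}$ has the form $[Y_{u'}]E_{u'}$. Each $G_u$ has exactly two leaf terms, with opposite signs, of the form $\pm\partial_t^{b_{u'}-b}[y_{u'}]E_{u'}$, where $b=b_{u^+}=b_{u^-}$.

Since $b\in\N^p$, the part of $U_u$ on which $V=b$ can be written $\chi_u\partial_t^b$, with $V=0$ on $\chi_u$. For a leaf $u'$, consider the part of $P$ outside $\mathfrak q$ which involves $\partial_{x_{u'}}$ and on which $V=V(Y_{u'})$. It equals $\Pi_{u'}[Y_{u'}]E_{u'}$, where $\Pi_{u'}$ is the sum of the relevant $\pm\chi_u$, plus $1$ for the leaf occurring in $P_{o^+}$. Each $\chi_u$ occurs once with each sign, so $\sum_{u'}\Pi_{u'}=1$.

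Some $\Pi_{u'}$ is therefore non zero. As $\Dnp$ is a domain, $P$ has a monomial on which $V=V(Y_{u'})$. By \eqref{eq:gain}, $\ord^{V_j}(P)\ge w_j+\lambda\Gamma_j$ for some $j$. So every admissible $\kappa$ has $\kappa_j\ge\lambda\Gamma_j$ for some $j$. \qed

\subsection{Proof of (b)}

Let $n=9N$. Let $a_i$, for $i\in\Z/n\Z$, be the lattice points on the boundary of the triangle $\{a\in\R^3_{\ge0};\ |a|=3N\}$, in cyclic order. Index the variables $x_i$ by $\Z/n\Z$, let $\mathbf x$ be their product, and put
\[Q_i=\frac{\mathbf x}{x_i}\,(t^{a_i}-t^{a_{i+1}}),\qquad\text{so that}\quad\sum_ix_iQ_i=0.\]
Let $\mathfrak a\subset\cO$ be generated by the $Q_i$ and the $t^a$ with $|a|=3N+1$, and let $I=\D_{n+3}\,\mathfrak a$.

Let $L\in\UV$ be generic. The function $i\mapsto\ord^L(t^{a_i})$ has a single local maximum on the cycle, say at $i=1$. An element of $\mathfrak a$ is the sum of an element of $(t)^{3N+1}$ and of some $\sum U_i(x)Q_i$, and these two parts have no common monomial. If the coefficient of $t^{a_1}$ in $\sum U_iQ_i$ is not zero, the leading monomial of this sum is divisible by that of $Q_0$ or $Q_1$. If it is zero, then $(U_0,U_1)$ is a multiple of $(x_0,x_1)$, and the relation above lets us assume $U_0=U_1=0$. The remaining $Q_i$ have leading monomials with distinct powers of $t$, so no cancellation occurs.

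Hence the given generators form a standard basis of $\mathfrak a$. Writing operators with their coefficients on the right, we see that they also form a standard basis of $R\mathfrak a=h(I)$. Up to signs it is minimal and reduced, because the monomials $\mathbf x/x_i$ do not divide one another. Each $V_j$ varies by at most $1$ on each of its elements.

All the monomials $\mathbf xt^{a_i}$ have the same class $m$ in $M$. The three vertices of the triangle show that $m\in\Vb_w(M)$ for $w=-N\one$. Suppose that $m\in V_{w+\kappa}(M)$ with all $\kappa_j<N$. An operator whose three $V_j$-orders are negative lies in $\D_{n+3}\,t_1t_2t_3$. Writing coefficients on the right again, we obtain $\mathbf xt^{a_1}\in\mathfrak a+t_1t_2t_3\,\cO$. This is impossible, since the sum of the coefficients of the monomials $\mathbf xt^{a_i}$ vanishes on that ideal. \qed

\end{document}
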